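\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{The Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gC}{\mathfrak C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bS}{\mathbf S}
\newcommand{\cS}{\mathscr S}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rang}{Rang}
\DeclareMathOperator{\AP}{AP}

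\begin{document}

\title{Recounting types: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's recounting theorem, in a stronger form.
If $T$ is dependent and $M$ is a saturated model of $T$ of cardinality
$\aleph_\alpha>\theta\ge|T|$, then there are at most
$2^\theta+|\alpha|^\theta$ complete types over $M$ in $\theta$ variables, up
to automorphisms of $M$. The cardinal $\beth_\omega$ disappears from both the
hypothesis and the bound, and the bound is attained by dense linear orders.
The proof describes each externally definable set by finitely many
``schemes'' and then runs one back-and-forth argument. As an application we
get the structure side of the generic pair conjecture for every
$\kappa=\kappa^{<\kappa}>|T|$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction

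\smallskip\noindent\S1\quad Decomposing a $\varphi$-type
\begin{quote}
[We reprove Shelah's local decomposition, which attaches finitely many regular
cardinals to a $\varphi$-type.]
\end{quote}

\noindent\S2\quad Schemes
\begin{quote}
[Between two consecutive such cardinals, one externally definable relation
controls the type. This is the main new step.]
\end{quote}

\noindent\S3\quad Recounting types
\begin{quote}
[We close a tuple under schemes, show that a short code determines it up to
conjugacy, and count the codes.]
\end{quote}

\noindent\S4\quad Application: generic pairs

\smallskip\noindent\S5\quad Concluding remarks

\section{Introduction}

\subsection{What is proved here}

Two types in $\bS^\theta(M)$ are \emph{conjugate} if they lie in the same orbit
of the automorphism group of $M$.

\begin{theorem}[The recounting theorem]\label{main}
Let $T$ be dependent and let $M$ be a saturated model of $T$ of cardinality
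$\kappa=\aleph_\alpha>\theta\ge|T|$. Then $\bS^\theta(M)$ has at most
$2^\theta+|\alpha|^\theta$ conjugacy classes.
\end{theorem}

Shelah \cite[5.21]{Sh950} obtains the bound $2^{<\mu}+|\alpha|^\theta$ when
$\kappa=\kappa^{<\kappa}\ge\mu\ge\beth_\omega+\theta^+$. As
$2^\theta\le2^{<\mu}$, Theorem \ref{main} contains this.

The plan is as follows. We try to build an automorphism taking $\tp(\bar d,M)$
to $\tp(\bar d',M)$ by back-and-forth. The obstacle is that $M$ is no longer
saturated once externally definable sets are named. Suppose that the partial
map built so far has size $\nu$. A \emph{$\nu$-scheme} for an externally
definable set $X$ allows us to replace the requirement ``$y\in X$'' by $\nu$
first order formulas over $M$, and to these saturation applies. For each $X$,
finitely many schemes serve all $\nu$. So all we have to record about $\bar d$,
beyond syntactic data of size $\theta$, is the cardinals at which the schemes
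change. For a cut in a dense order these are its cofinalities.

\subsection{Relation to earlier work}

The proof in \cite{Sh950}, the only one we know of, extends a type to a
decomposition which ``solves itself'' (the classes $\mathrm{tK}$ and
$\mathrm{vK}$), over a base made of a small set and mutually indiscernible
sequences. This needs a theorem on unions of chains of decompositions, partition
theorems proved by games and the Erd\H os--Rado theorem, and the extraction of
indiscernible sequences from failures of solvability; see \S3--\S5 there. We
use none of these steps. Our base sets are arbitrary, since the back-and-forth
never has to map one base onto the other.

Two elementary ingredients are Shelah's, and we prove both in full.
Claim \ref{dec} is the local form \cite[8.2]{Sh950} of the decomposition
theorem of \cite{Sh900}, together with the regularity argument of
\cite[5.14]{Sh950}. Claim \ref{cells} is essentially \cite[8.1(1)]{Sh950}.
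The new parts are the notion of a scheme, its construction by applying
Claim \ref{cells} twice, and its use in \S3. Schemes are related in spirit to
the honest definitions of Chernikov and Simon \cite{CS}. The deduction of \S4
from \S3 follows the pattern of \cite[\S7]{Sh950} and of Kaplan, Lavi and Shelah
\cite{KLS}, who treat finite diagrams under large cardinal assumptions. Simon
\cite{Si16} proves a different decomposition theorem, which does not count
conjugacy classes.

Beyond basic model theory we use only the two textbook facts \ref{proj} and
\ref{morley} below.

\subsection{Basic definitions}

\begin{convention}
1) $T$ is a complete dependent theory with infinite models, $\gC$ is its
monster model, and $M,M'\prec\gC$. So for each $\varphi(x,y)$ there is a finite
bound on the size of an independent family of instances $\varphi(x,b)$.
Equivalently, no formula alternates infinitely often on an indiscernible
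sequence.

\noindent
2) Unbarred letters may denote finite tuples, possibly empty. $M^y$ is the set
of tuples from $M$ of the length of $y$. A set $X\subseteq M^y$ is
\emph{externally definable} if
$X=\varphi(a,M):=\{m\in M^y:\gC\models\varphi(a,m)\}$ for some $\varphi$ and
some $a$ from $\gC$.

\noindent
3) Let $D$ be an ultrafilter on $B\subseteq M^w$. We write $(\forall^Db)$ for
``for all $b$ in some member of $D$''. The type $\Av(D,A)$ consists of the
formulas $\chi(w)$ over $A$ such that $(\forall^Db)\,\chi(b)$. Every complete
type over $A$ which is finitely satisfiable in $B$ has this form.

\noindent
4) If $q\in\bS(\gC)$ is invariant over $A$, then
$\langle c_n:n<\omega\rangle$ is a \emph{Morley sequence} of $q$ over $A$ when
each $c_n$ realizes $q\rest Ac_0\dots c_{n-1}$. Such a sequence is
indiscernible, and its type over $A$ depends only on $q$. Note that
$\Av(D,\gC)$ is invariant over any set containing the entries of the tuples in
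$B$.
\end{convention}

\begin{fact}[Shelah {\cite[\S1]{Sh783}}; see {\cite[Ch.~3]{Si15}}]\label{proj}
For any model $M$ of $T$, the projection to $M^z$ of an externally definable
subset of $M^y\times M^z$ is externally definable.
\end{fact}

\begin{fact}[see {\cite[Ch.~2]{Si15}}]\label{morley}
If $q,q'\in\bS(\gC)$ are invariant over $A$ and have a common Morley sequence
over $A$, then $q=q'$.
\end{fact}

\begin{proof}
Suppose they disagree on $\chi(w,e)$. Let $c_n$ realize the restriction to
$Aec_0\dots c_{n-1}$ of $q$ for even $n$ and of $q'$ for odd $n$. By induction,
each $c_0\dots c_n$ has the same type over $A$ as the corresponding initial
segment of the common Morley sequence. So $\langle c_n:n<\omega\rangle$ is
indiscernible, and $\chi(w,e)$ alternates on it, a contradiction.
\end{proof}

\section{Decomposing a $\varphi$-type}

In \S1 and \S2 the model $M$ is arbitrary.

\begin{definition}
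Let $\varphi=\varphi(x,y)$ and let $p\in\bS_\varphi(M)$, so $p$ is consistent
and chooses one of $\varphi(x,m),\neg\varphi(x,m)$ for each $m\in M^y$. For
$A\subseteq M^y$ let $p\rest A$ consist of the choices made for $m\in A$. A
formula $\rho(x)$ over $\gC$ \emph{settles} $A$ (for $p$) if
$\{\rho\}\cup r\vdash p\rest A$ for some finite $r\subseteq p$.
\end{definition}

\begin{claim}\label{dec}
For every $p\in\bS_\varphi(M)$ there are $n<\omega$, regular cardinals
\[
\aleph_0=\lambda_{-1}\le\lambda_0\le\dots\le\lambda_n=\|M\|^+
\]
and formulas $\rho_i=\rho_i(x,c_i)$, $i\le n$, such that:
\begin{enumerate}
\item[(a)] $p\cup\{\rho_i\}$ is consistent;
\item[(b)] $\rho_i$ settles every subset of $M^y$ of cardinality $<\lambda_i$;
\item[(c)] $\tp(c_i,M)$ is finitely satisfiable in a set $B_i$ of at most
$\lambda_{i-1}$ tuples from $M$.
\end{enumerate}
\end{claim}

\begin{proof}
We choose $\lambda_i$, a set $A_i\subseteq M^y$ of cardinality $\lambda_i$ and a
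pair $(b_{i,0},b_{i,1})$ by induction on $i$. Put
\[
c_i=\langle b_{j,0},b_{j,1}:j<i\rangle,\qquad
\rho_i=\bigwedge_{j<i}
\bigl(\varphi(x,b_{j,0})\leftrightarrow\neg\varphi(x,b_{j,1})\bigr).
\]
At stage $i$ we assume (a) and, for $j<i$:
\begin{enumerate}
\item[$\boxplus$] $b_{j,0},b_{j,1}$ have the same type over $Mc_j$, and
$\tp(b_{j,0}b_{j,1},Mc_j)$ is finitely satisfiable in $A_j\times A_j$.
\end{enumerate}
If $\rho_i$ settles $M^y$, we stop with $n=i$ and $\lambda_n=\|M\|^+$.
Otherwise let $A_i$ be a set of least cardinality $\lambda_i$ which $\rho_i$
does not settle. Then (b) holds. Also $\lambda_i\ge\lambda_{i-1}$, because
finite sets are always settled and $\rho_i\vdash\rho_{i-1}$ for $i>0$.

\begin{enumerate}
\item[$(*)_1$] $\lambda_i$ is regular.
\end{enumerate}
[Why? Otherwise $A_i$ is the union of $\cf(\lambda_i)<\lambda_i$ sets of
cardinality $<\lambda_i$. Each is settled, by means of some finite
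$r_\xi\subseteq p$. Fewer than $\lambda_i$ parameters occur in the $r_\xi$, so
for one finite $r\subseteq p$ the set $\{\rho_i\}\cup r$ implies every $r_\xi$.
Then it implies $p\rest A_i$, a contradiction.]

For a finite $r\subseteq p$ and a finite set $\Gamma$ of formulas in $y$ over
$Mc_i$, let $Y_{r,\Gamma}$ be the set of $(m_0,m_1)\in A_i\times A_i$ such that
$m_0,m_1$ agree on $\Gamma$ and
$r\cup\{\rho_i,\ \varphi(x,m_0)\leftrightarrow\neg\varphi(x,m_1)\}$ is
consistent.

\begin{enumerate}
\item[$(*)_2$] $Y_{r,\Gamma}\ne\emptyset$.
\end{enumerate}
[Why? Take a finite $A'\subseteq A_i$ representing all the $\Gamma$-types
realized in $A_i$. As $A_i$ is not settled, there are $m_1\in A_i$ and a
realization $a'$ of $\{\rho_i\}\cup r\cup p\rest A'$ which does not satisfy
$p\rest\{m_1\}$. Let $m_0\in A'$ agree with $m_1$ on $\Gamma$, and let $a$
realize $p\cup\{\rho_i\}$. Then $a,a'$ agree on $\varphi(x,m_0)$ and disagree on
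$\varphi(x,m_1)$. So one of them witnesses $(m_0,m_1)\in Y_{r,\Gamma}$.]

The sets $Y_{r,\Gamma}$ decrease as $r,\Gamma$ grow, so some ultrafilter $E$ on
$A_i\times A_i$ contains them all. Let $(b_{i,0},b_{i,1})$ realize
$\Av(E,Mc_i)$. Then $\boxplus$ holds for $j=i$, and (a) holds for $i+1$.

Clause (c) holds with $B_i=\prod_{j<i}(A_j\times A_j)$: in a formula over $M$
satisfied by $c_i$, use $\boxplus$ to replace the pairs one at a time, starting
from the last. It remains to prove:

\begin{enumerate}
\item[$(*)_3$] The construction stops.
\end{enumerate}
[Why? Suppose that $c_i$ is defined and $j<i$. By the same replacement
argument, the type over $Mc_{j+1}$ of the pairs with index $>j$ is finitely
satisfiable in $M$. As $b_{j,0},b_{j,1}$ have the same type over $Mc_j$, they
therefore have the same type over all the other pairs together. Hence the
sequences $\langle b_{j,\eta(j)}:j<i\rangle$, for $\eta\in{}^i2$, all have the
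same type. Let $a$ satisfy $\rho_i$. As $\eta$ varies,
$\langle\varphi(a,b_{j,\eta(j)}):j<i\rangle$ takes every sequence of truth
values. So $\langle\varphi(x,b_{j,0}):j<i\rangle$ is independent, and this
bounds $i$.]
\end{proof}

\section{Schemes}

\begin{definition}\label{scheme}
Let $X\subseteq M^y$ and let $\nu$ be an infinite cardinal. A
\emph{$\nu$-scheme} for $X$ is a triple $(B,D,Q)$, where $B\subseteq M^w$ for
some finite $w$, $|B|\le\nu$, $D$ is an ultrafilter on $B$,
$Q\subseteq M^w\times M^y$ is externally definable, and:
\begin{enumerate}
\item[(a)] if $m\in X$ then $(\forall^Db)\,[(b,m)\in Q]$;
\item[(b)] every $W\subseteq Q$ of cardinality $\le\nu$ is included in a
relation $R$, definable in $M$ with parameters from $M$, such that for
\emph{every} $m\in M^y$,
\[
(\forall^Db)\,[(b,m)\in R]\ \Rightarrow\ m\in X.
\]
\end{enumerate}
\end{definition}

\begin{example}
Let $X$ be an initial segment of a dense order, of cofinality
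$\lambda\ge\aleph_0$. For $\nu<\lambda$ take $w$ empty and $Q=X$; the relation
$R$ is $y\le e$, for an upper bound $e\in X$ of $W$. For $\nu\ge\lambda$ take
$B$ cofinal in $X$ of size $\lambda$, $D$ containing its end segments, and
$Q=R=\{(b,m):m<b\}$.
\end{example}

Given a filter $F$ on $I$, a subset of $I$ is \emph{null} if its complement is
in $F$, and \emph{positive} otherwise. We say that $S$ \emph{almost includes}
$P$ if $P\setminus S$ is null.

\begin{claim}\label{cells}
Let $F$ be a filter on $I$, and let $\cS$ be a family of subsets of $I$ with a
finite bound on the size of its independent subfamilies. Then every positive
$P\subseteq I$ has a partition into finitely many positive sets, called cells,
such that:
\begin{enumerate}
\item[$\odot$] if $S\in\cS$ has positive intersection with every cell, then $S$
almost includes some cell.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $S_0,\dots,S_{k-1}\in\cS$ with $k\ge0$ maximal such that the $2^k$ pieces
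into which they cut $P$ are all positive. Take these pieces as the cells. A
counterexample to $\odot$ could be added as $S_k$.
\end{proof}

\begin{cc}\label{crucial}
Let $p\in\bS_\varphi(M)$ and $X=\{m\in M^y:\varphi(x,m)\in p\}$. Assume:
\begin{enumerate}
\item[(a)] $p\cup\{\rho(x,c)\}$ is consistent;
\item[(b)] $\lambda$ is regular uncountable and $\rho(x,c)$ settles every subset
of $M^y$ of cardinality $<\lambda$;
\item[(c)] $\tp(c,M)=\Av(D,M)$, where $D$ is an ultrafilter on $B\subseteq M^w$
and $|B|<\lambda$.
\end{enumerate}
Then there is $Q$ such that $(B,D,Q)$ is a $\nu$-scheme for $X$ for every
infinite $\nu$ with $|B|\le\nu<\lambda$.
\end{cc}

\begin{proof}
\underline{Stage A}: The filter.

Let $I$ be the set of subsets of $M^y$ of cardinality $<\lambda$. Let $F$ be the
filter on $I$ generated by the sets $\{t\in I:t\supseteq s\}$ for $s\in I$. It is
$\lambda$-complete, as $\lambda$ is regular. For $t\in I$ choose a finite
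conjunction $\psi_t(x,e_t)$ of members of $p$ such that
$\rho(x,c)\wedge\psi_t(x,e_t)\vdash p\rest t$. There are only countably many
possibilities for the formula $\psi_t(x,z)$, so it has a constant value $\psi$
on some positive $P\subseteq I$. For $b\in M^w$ and $m\in M^y$ put
\begin{align*}
\vartheta(w,y,z)&=(\forall x)\,[\rho(x,w)\wedge\psi(x,z)\rightarrow\varphi(x,y)],\\
S(b,m)&=\{t\in P:M\models\vartheta(b,m,e_t)\}.
\end{align*}
For $t\in P$, clause (c) shows that $(\forall^Db)\,[t\in S(b,m)]$ is equivalent
to $\vartheta(c,m,e_t)$. So, by the choice of $e_t$ and by (a) respectively:
\begin{enumerate}
\item[$(*)_1$] if $t\in P$ and $m\in X\cap t$, then
$(\forall^Db)\,[t\in S(b,m)]$;
\item[$(*)_2$] if $t\in P$ and $(\forall^Db)\,[t\in S(b,m)]$, then $m\in X$.
\end{enumerate}

\smallskip\noindent
\underline{Stage B}: The relation $Q$.

As $T$ is dependent, Claim \ref{cells} applies to the family of all the sets
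$S(b,m)$. Apply it to $P$, getting cells $P_j$. Then apply it again to each
$P_j$, getting cells $P_{j,\ell}$. Choose an ultrafilter
$E_{j,\ell}\supseteq F\cup\{P_{j,\ell}\}$ for each $j,\ell$, and let
\[
Q=\{(b,m):\text{for every $j$ there is $\ell$ with }S(b,m)\in E_{j,\ell}\}.
\]
If $e_{j,\ell}$ realizes the limit of $\langle\tp(e_t,M):t\in P\rangle$ along
$E_{j,\ell}$, then $Q$ is defined by
$\bigwedge_j\bigvee_\ell\vartheta(w,y,e_{j,\ell})$. So $Q$ is externally
definable.

\smallskip\noindent
\underline{Stage C}: Clause \ref{scheme}(a), by the second partition.

Let $m\in X$. Fix $j,\ell$, and let $B_0$ be the set of $b\in B$ for which
$S(b,m)\cap P_{j,\ell}$ is null. As $|B_0|<\lambda$, there is $t\in P_{j,\ell}$
with $m\in t$ and $t\notin S(b,m)$ for all $b\in B_0$. By $(*)_1$,
$B_0\notin D$.

There are finitely many pairs $(j,\ell)$, so for $D$-almost all $b$ the set
$S(b,m)$ has positive intersection with every $P_{j,\ell}$. For such $b$ and any
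$j$, by $\odot$ the set $S(b,m)$ almost includes some $P_{j,\ell}$, and then it
belongs to $E_{j,\ell}$. Thus $(b,m)\in Q$.

\smallskip\noindent
\underline{Stage D}: Clause \ref{scheme}(b), by the first partition.

Let $W\subseteq Q$ with $|W|<\lambda$. If $(b,m)\in W$, then $S(b,m)$ has
positive intersection with every $P_j$, by the definition of $Q$. So it almost
includes some $P_j$. By $\lambda$-completeness choose, for each $j$, a point
$t_j\in P_j$ belonging to all those $S(b,m)$, $(b,m)\in W$, which almost include
$P_j$. Let $R$ be defined in $M$ by $\bigvee_j\vartheta(w,y,e_{t_j})$. Then
$W\subseteq R$. If $(\forall^Db)\,[(b,m)\in R]$, then
$(\forall^Db)\,[t_j\in S(b,m)]$ for some $j$, since $D$ is an ultrafilter. So
$m\in X$ by $(*)_2$.
\end{proof}

\begin{conclusion}\label{finite}
Let $X$ be externally definable in $M$. The infinite cardinals $<\|M\|$ can be
partitioned into finitely many intervals $K$, each having a single triple
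$(B,D,Q)$ which is a $\nu$-scheme for $X$ for all $\nu\in K$.
\end{conclusion}

\begin{proof}
Write $X=\varphi(a,M)$ and apply \ref{dec} to $\tp_\varphi(a,M)$. For each
$i\le n$ with $\lambda_{i-1}<\lambda_i$, apply \ref{crucial} to $\rho_i$,
$\lambda_i$ and $B_i$. The resulting triple serves all
$\nu\in[\lambda_{i-1},\lambda_i)$.
\end{proof}

\section{Recounting types}

\begin{hypothesis}
$M$ and $M'$ are saturated of cardinality $\kappa>|T|$.
\end{hypothesis}

\subsection{Analyses and their codes}

For an ordinal $\gamma$ let $\bbL_\gamma$ be the set of formulas
$\varphi(\bar x,y)$ without parameters, where
$\bar x=\langle x_j:j<\gamma\rangle$ and $y$ is finite. For $\gamma<\delta$ we
regard $\bbL_\gamma$ as a subset of $\bbL_\delta$.

\begin{definition}\label{analysis}
1) An \emph{analysis} $\bx$ over $M$ consists of a sequence
$\bar d=\langle d_j:j<\gamma\rangle$ of elements of $\gC$, with $\gamma<\kappa$,
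and of the following data for each $\varphi\in\bbL_\gamma$:
\begin{enumerate}
\item[(a)] for each coordinate projection of $\varphi(\bar d,M)$, a formula
$\varphi^\exists\in\bbL_\gamma$ such that this projection is
$\varphi^\exists(\bar d,M)$;
\item[(b)] finitely many non-empty intervals $K_{\varphi,i}$ and triples
$(B_{\varphi,i},D_{\varphi,i},Q_{\varphi,i})$, as in \ref{finite} for
$X=\varphi(\bar d,M)$;
\item[(c)] for each $i$, a formula $\chi_{\varphi,i}\in\bbL_\gamma$ with
$Q_{\varphi,i}=\chi_{\varphi,i}(\bar d,M)$;
\item[(d)] for each $i$, an $\omega$-sequence $u_{\varphi,i}$ of finite tuples of
indices $<\gamma$, such that the corresponding tuples from $\bar d$ form a Morley
sequence of $\Av(D_{\varphi,i},\gC)$ over $M$.
\end{enumerate}
Let $Z_{\varphi,i}\subseteq M$ be the set of entries of the tuples in
$B_{\varphi,i}$. We also demand:
\begin{enumerate}
\item[(e)] if $|Z_{\varphi,i}|\le|\gamma|+|T|$, then
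$Z_{\varphi,i}\subseteq\Rang(\bar d)$.
\end{enumerate}

\noindent
2) The \emph{code} of $\bx$ consists of $\gamma$, $\tp(\bar d,\emptyset)$,
$\{j:d_j\in M\}$, and the functions giving $\varphi^\exists$, $K_{\varphi,i}$,
$\chi_{\varphi,i}$ and $u_{\varphi,i}$. The sets $B_{\varphi,i}$ and the
ultrafilters $D_{\varphi,i}$ are not part of the code.
\end{definition}

\begin{claim}\label{exist}
If $|T|\le\theta<\kappa$, then every sequence of length $\theta$ from $\gC$ is
an initial segment of the sequence of an analysis over $M$ with
$\gamma=\theta\cdot\omega$ (ordinal product).
\end{claim}

\begin{proof}
We lengthen the sequence in $\omega$ rounds. In each round, apply \ref{proj} and
\ref{finite} to the formulas in the variables indexed so far which have not yet
been treated. Append parameters for external definitions of the projections and
of the relations $Q_{\varphi,i}$, the required Morley sequences, and the members
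of those $Z_{\varphi,i}$ which have cardinality $\le\theta$. These are at most
$\theta$ elements; list them, with repetitions if needed, in order type
$\theta$. Every formula is treated in some round.
\end{proof}

\subsection{The code determines the type}

In \ref{extend} and \ref{iso}, $\bx$ and $\bx'$ are analyses over $M$ and $M'$
with the same code. Primed letters refer to $\bx'$, and
$\theta=|\gamma|+|T|$. Call a partial map $f$ from $M$ to $M'$ \emph{good} if
\[
\gC\models\varphi(\bar d,m)\ \Rightarrow\ \gC\models\varphi(\bar d',f(m))
\]
for all $\varphi\in\bbL_\gamma$ and all tuples $m$ from $\Dom(f)$. That is,
$f\cup\{(d_j,d'_j):j<\gamma\}$ is an elementary map of $\gC$.

\begin{claim}\label{extend}
Let $\theta\le\nu<\kappa$ and let $f$ be a good map from $A$ onto $A'$, with
$|A|\le\nu$. Assume that $Z_{\varphi,i}\subseteq A$ and
$Z'_{\varphi,i}\subseteq A'$ whenever $\nu\in K_{\varphi,i}$. If
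$A\subseteq C\subseteq M$ and $|C|\le\nu$, then $f$ extends to a good map with
domain $C$.
\end{claim}

\begin{proof}
For each $\varphi$ there is a unique $i$ with $\nu\in K_{\varphi,i}$. We use
only this $i$ and omit it from the notation. So $(B_\varphi,D_\varphi,Q_\varphi)$
and $(B'_\varphi,D'_\varphi,Q'_\varphi)$ are $\nu$-schemes for
$\varphi(\bar d,M)$ and $\varphi(\bar d',M')$.

\begin{enumerate}
\item[$(*)_1$] There is $C'\subseteq M'$ of cardinality $\le\nu$ such that any
finitely many true statements $\varphi(\bar d,m)$, with $m$ from $C$, become
true statements $\varphi(\bar d',h(m))$ under some function $h:C\to C'$ extending
$f$.
\end{enumerate}
[Why? Write their conjunction as $\varphi(\bar d,c,a)$, where $c$ lists distinct
members of $C\setminus A$ and $a$ is from $A$. Let $\varphi^\exists$ correspond
to projecting away the coordinates of $c$. Then $\varphi^\exists(\bar d,a)$
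holds, and so does $\varphi^\exists(\bar d',f(a))$, as $f$ is good. The codes
agree, so $\varphi(\bar d',c',f(a))$ holds for some $c'$ from $M'$. There are at
most $\nu$ such conjunctions. Let $C'$ be a non-empty set of size $\le\nu$
containing $A'$ and the entries of one such $c'$ for each of them.]

\begin{enumerate}
\item[$(*)_2$] If $m$ is from $M$ and
$(\forall^{D_\varphi}b)\,[(b,m)\in Q_\varphi]$, then
$(\forall^{D'_\varphi}b')\,[(f^{-1}(b'),m)\in Q_\varphi]$.
\end{enumerate}
[Why? Let $\sigma$ be an automorphism of $\gC$ which extends $f$ and maps
$\bar d$ to $\bar d'$. The types
\[
\Av(D_\varphi,\gC)\quad\text{and}\quad
\Av(f^{-1}(D'_\varphi),\gC)=\sigma^{-1}\bigl(\Av(D'_\varphi,\gC)\bigr)
\]
are invariant over $A$. By \ref{analysis}(d) for $\bx$ and for $\bx'$, the part
of $\bar d$ indexed by $u_\varphi$ is a Morley sequence over $A$ of both. So they
are equal by \ref{morley}. Now consider the formula $\chi_\varphi(\bar d,w,m)$.]

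For each $\varphi=\varphi(\bar x,y)\in\bbL_\gamma$ apply \ref{scheme}(b), in
$M'$, to
\[
W_\varphi=Q'_\varphi\cap\bigl(B'_\varphi\times(C')^y\bigr).
\]
We get a relation $R_\varphi\supseteq W_\varphi$ definable in $M'$. Take a
variable $v_c$ for each $c\in C$, and for a tuple $m$ from $C$ let $v_m$ be the
corresponding tuple of variables. Let $\Sigma$ be the following set of first
order formulas over $M'$:
\begin{enumerate}
\item[$\bullet$] $v_a=f(a)$, for $a\in A$;
\item[$\bullet$] $R_\varphi(b',v_m)$, for $\varphi\in\bbL_\gamma$,
$b'\in B'_\varphi$ and $m$ from $C$ such that $(f^{-1}(b'),m)\in Q_\varphi$.
\end{enumerate}

The set $\Sigma$ is finitely satisfiable. Indeed, given finitely many of its
formulas, apply $(*)_1$ to the corresponding statements
$\chi_\varphi(\bar d,f^{-1}(b'),m)$. The resulting $h$ extends $f$ and satisfies
$(b',h(m))\in W_\varphi\subseteq R_\varphi$ for each of them.

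Now $\Sigma$ has at most $\nu<\kappa$ variables and parameters. So it is
realized in $M'$ by some $g:C\to M'$, and $g$ extends $f$. To see that $g$ is
good, suppose that $\varphi(\bar d,m)$ holds, with $m$ from $C$. By
\ref{scheme}(a) and $(*)_2$, the formula $R_\varphi(b',v_m)$ is in $\Sigma$ for
$D'_\varphi$-almost all $b'$. Hence
$(\forall^{D'_\varphi}b')\,[(b',g(m))\in R_\varphi]$. By the choice of
$R_\varphi$, this gives $\varphi(\bar d',g(m))$.
\end{proof}

\begin{theorem}\label{iso}
If $\bx,\bx'$ are analyses over $M,M'$ with the same code, then some
automorphism of $\gC$ maps $M$ onto $M'$ and $\bar d$ to $\bar d'$.
\end{theorem}

\begin{proof}
Enumerate $M$, and each set $Z_{\varphi,i}$, in order type its own cardinality.
For $\beta<\kappa$ let $C_\beta$ consist of the $\beta$-th members of those of
these sets which have one. Then $|C_\beta|\le\theta$. Define
$C'_\beta\subseteq M'$ likewise. We build an increasing continuous sequence
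$\langle f_\beta:\beta<\kappa\rangle$ of good maps such that
\[
|f_\beta|\le\theta+|\beta|,\qquad C_\beta\subseteq\Dom(f_{\beta+1}),\qquad
C'_\beta\subseteq\Rang(f_{\beta+1}).
\]
Let $f_0=\{(d_j,d'_j):d_j\in M\}$. It is good and its range is
$\Rang(\bar d')\cap M'$, as the codes agree. At limits take unions.

Given $f_\beta$, put $\nu=\theta+|\beta|$. If $\nu\in K_{\varphi,i}$, then
$|Z_{\varphi,i}|\le\nu$. So either $|Z_{\varphi,i}|\le\theta$, and
$Z_{\varphi,i}\subseteq\Dom(f_0)$ by \ref{analysis}(e), or
$|Z_{\varphi,i}|\le|\beta|$, and
$Z_{\varphi,i}\subseteq\bigcup_{\xi<\beta}C_\xi$. In both cases
$Z_{\varphi,i}\subseteq\Dom(f_\beta)$. Likewise
$Z'_{\varphi,i}\subseteq\Rang(f_\beta)$. So by \ref{extend} we can add $C_\beta$
to the domain. By \ref{extend} for the inverse of the resulting map, we can then
add $C'_\beta$ to the range. This gives $f_{\beta+1}$.

The union of the $f_\beta$ is a good bijection from $M$ onto $M'$. Together with
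$\bar d\mapsto\bar d'$ it extends to an automorphism of $\gC$.
\end{proof}

\subsection{Counting the codes}

\begin{proof}[Proof of Theorem \ref{main}]
For each $p\in\bS^\theta(M)$, use \ref{exist} to choose an analysis over $M$
with $\gamma=\theta\cdot\omega$ whose first $\theta$ entries realize $p$. By
\ref{iso} with $M'=M$, types whose analyses have the same code are conjugate.

We have $|\bbL_\gamma|=\theta$. So there are at most $2^\theta$ possibilities
for $\tp(\bar d,\emptyset)$, for $\{j:d_j\in M\}$, and for the functions giving
$\varphi^\exists$, $\chi_{\varphi,i}$ and $u_{\varphi,i}$. The rest of the code
assigns to each $\varphi$ a finite list of intervals in
$\{\aleph_\beta:\beta<\alpha\}$. For this there are at most
$(|\alpha|+\aleph_0)^\theta$ possibilities. In all there are at most
$2^\theta+|\alpha|^\theta$ codes.
\end{proof}

\section{Application: generic pairs}

The following is proved in \cite{Sh900} for measurable $\kappa$, and in
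\cite[7.3]{Sh950} for $\kappa>|T|^++\beth_\omega^+$.

\begin{theorem}
Let $\kappa=\kappa^{<\kappa}>|T|$. Let $\langle M_\beta:\beta<\kappa^+\rangle$ be
an increasing continuous elementary chain of models of $T$ of cardinality
$\kappa$, whose union $N$ is saturated of cardinality $\kappa^+$. Then for some
club $E\subseteq\kappa^+$, the pairs $(M_\delta,M_\beta)$, for $\beta<\delta$ in
$E$ of cofinality $\kappa$, are all isomorphic.
\end{theorem}

\begin{proof}
Let $G(M,\bar d)$ be the group of automorphisms of $\gC$ which fix $M$ setwise
and $\bar d$ pointwise. Call a pair $(M_*,M)$ \emph{rich} if $M\prec M_*$ both
have cardinality $\kappa$, $M$ is saturated, and for all $\bar d$ from $M_*$ and
$\bar e$ from $\gC$, of length $<\kappa$, some member of $G(M,\bar d)$ maps
$\bar e$ into $M_*$.

\smallskip\noindent
\underline{Stage A}: On a club the pairs are rich.

Suppose that $M_\beta$ is saturated and $\bar d$ from $N$ has length $<\kappa$.
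If $\tp(\bar d\bar e,M_\beta)$ and $\tp(\bar d\bar e',M_\beta)$ are conjugate,
then $\bar e,\bar e'$ lie in the same orbit of $G(M_\beta,\bar d)$. So by
\ref{main} and $\kappa^{<\kappa}=\kappa$, this group has at most $\kappa$ orbits
on sequences of length $<\kappa$. Each orbit contains a sequence from $N$, as
$N$ is $\kappa^+$-saturated.

Hence for each $\xi<\kappa^+$ there is $h(\xi)<\kappa^+$ such that $M_{h(\xi)}$
contains a member of each such orbit, for all $\beta\le\xi$ with $M_\beta$
saturated and all $\bar d$ from $M_\xi$. We may also demand that $M_{h(\xi)}$
realizes all $1$-types over subsets of $M_\xi$ of size $<\kappa$. Let $E$ be the
club of limit ordinals closed under $h$. If $\beta<\delta$ are in $E$ and have
cofinality $\kappa$, then $(M_\delta,M_\beta)$ is rich.

\smallskip\noindent
\underline{Stage B}: Any two rich pairs $(M_*,M)$, $(M'_*,M')$ are isomorphic.

Call an analysis \emph{full} if every $Z_{\varphi,i}$ is included in
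$\Rang(\bar d)$. Write $\bx\le\by$ if the sequence and all the data of $\by$
extend those of $\bx$. Each $Z_{\varphi,i}$ has size $<\kappa$, and $\kappa$ is
regular uncountable. So the proof of \ref{exist}, now appending all the
$Z_{\varphi,i}$, shows that full analyses exist, and that each has a full
extension whose sequence contains a prescribed element. The union of an
increasing chain of fewer than $\kappa$ full analyses is a full analysis. Also,
the image $\tau(\bx)$ of a full analysis under an automorphism $\tau$ of $\gC$
depends only on the set $\tau(M)$ and the sequence $\tau(\bar d)$.

Let $\AP$ be the set of pairs $(\bx,\bx')$ of full analyses over $M,M'$, with
sequences from $M_*,M'_*$ respectively, such that $\bx'=\tau(\bx)$ for some
automorphism $\tau$ of $\gC$ mapping $M$ onto $M'$. Order $\AP$ coordinatewise.

\begin{enumerate}
\item[$(*)_1$] $\AP\ne\emptyset$. Every $(\bx,\bx')\in\AP$ has an extension in
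$\AP$ whose first sequence contains a given $a\in M_*$, and symmetrically for
$M'_*$.
\end{enumerate}
[Why? Take a full $\by\ge\bx$ whose sequence contains $a$. Moving $\by$ by a
member of $G(M,\bar da)$, we may assume that its sequence is from $M_*$. Let
$\tau$ witness $(\bx,\bx')\in\AP$, and choose $\sigma\in G(M',\bar d')$ moving
the sequence of $\tau(\by)$ into $M'_*$. Then $(\by,\sigma\tau(\by))$ is as
required. The same argument, starting from any full $\by$ and any $\tau$ mapping
$M$ onto $M'$, shows $\AP\neq\emptyset$.]

\begin{enumerate}
\item[$(*)_2$] $\AP$ is closed under unions of increasing chains of length
$<\kappa$.
\end{enumerate}
[Why? The two unions are full analyses with the same code, so \ref{iso} gives
$\tau$ mapping $M$ onto $M'$ and the first sequence to the second. By fullness,
$\tau(\bx)=\bx'$ for each $(\bx,\bx')$ in the chain, hence also for the union.]

By $(*)_1$ and $(*)_2$ there is an increasing chain of length $\kappa$ in $\AP$
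whose sequences exhaust $M_*$ and $M'_*$. The map $d_j\mapsto d'_j$ is then an
isomorphism from $(M_*,M)$ onto $(M'_*,M')$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
1) The bound in \ref{main} is attained when $M$ is a dense linear order. For
each of the $\theta$ variables we may choose a cut whose lower half has any
prescribed infinite regular cofinality $\le\aleph_\alpha$. Conjugation preserves
these cofinalities. As $\alpha\ge1$, this gives
$(|\alpha|+1)^\theta=2^\theta+|\alpha|^\theta$ classes.

\noindent
2) One may prefer to count only the cardinals above some $\mu$. If
$\kappa=\mu^{+\beta}$ and $\mu>\theta$, then $|\alpha|\le\mu+|\beta|$, so our
bound is at most $\mu^\theta+|\beta|^\theta$. Here $\mu^\theta\le2^\mu$ always,
and $\mu^\theta\le2^{<\mu}$ if $\cf(\mu)>\theta$. These are the two counts
obtained in \cite[\S3]{Sh950}.

\noindent
3) If $\alpha\ge2$ and $\aleph_\alpha>|T|$, then by \ref{main} there are at most
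$|\alpha|^{|T|}$ conjugacy classes of $1$-types over a saturated model of
cardinality $\aleph_\alpha$. So \cite[Conjecture 1.6(1)]{Sh950} holds in this
range, including the cardinals below $\beth_\omega$.
\end{remark}

\end{document}
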